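\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cI}{{\cal I}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hyperbolicity of exact hydrodynamics for linearized kinetic equations,\\ with a sharp bound on the critical wave number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exact (to all orders in Knudsen number) linear hydrodynamics exists, is hyperbolic and obeys an $H$-theorem for all wave numbers $k<\frac12\sqrt{\gamma/D_0}$, where $\gamma$ is the spectral gap of the collision operator and $D_0$ is the largest Navier-Stokes diffusivity. This holds for the three-dimensional linearized Boltzmann equation with a gap and, uniformly, for all its Grad moment systems. The constant $\frac12$ is optimal among kinetic equations of this type. For Maxwell molecules we show that the range extends beyond the critical wave number of the thirteen-moment system.
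\end{abstract}

\maketitle

\section{Introduction}

How far toward short waves a gas admits a closed description by its density, velocity and temperature is an old question of kinetic theory. Truncations of the Chapman-Enskog series \cite{CC} do not answer it, since already the Burnett equations amplify short sound waves \cite{Bo82}. Bobylev traced this defect to a loss of hyperbolicity and repaired it by a change of variables \cite{Bo06}.

Colangeli, Karlin and Kr\"oger then examined the sum of the whole series for the linearized thirteen-moment Grad system, in one \cite{CKK1} and in three dimensions \cite{CKK3}. They found that this exact hydrodynamics is hyperbolic and has an $H$-theorem below a critical wave number $k_c\approx0.303$, where the thermal mode meets a nonhydrodynamic one. Both $k_c$ and the signs needed for the $H$-theorem were taken from a numerical solution. Numerical studies of the BGK model \cite{KCK} and of Maxwell molecules \cite{CKO} followed.

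Three kinds of analytical results are available. First, for general collision operators with a gap, the hydrodynamic modes are isolated at sufficiently small $k$ \cite{EP,GL}. Where they define a closure, it inherits an entropy inequality from the kinetic equation \cite{Sl,GK,KK1}. Second, the critical wave numbers of the BGK model have been computed from its explicit dispersion relation \cite{KK2}. Third, when particle speeds are bounded by some $c$, perturbation theory gives an explicit range of order $\gamma/c$. In particular, Gavassino proved that the series for the shear mode converges for $k<\gamma/2c$ \cite{Ga1}; see also \cite{Ga2}. This range is empty for a nonrelativistic gas, and it shrinks to zero along Grad's hierarchy.

In this paper we give an explicit range that needs no bound on the speeds and covers all hydrodynamic modes:
\begin{equation}
k_c\ \ge\ k_*:=\sup_{0<\delta<\gamma}\sqrt{\frac{\delta}{D(\delta)}}\ \ge\ \frac12\sqrt{\frac{\gamma}{D_0}} .
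\label{main}
\end{equation}
Here $D(\delta)$ is the largest Green-Kubo integral taken with the weight $e^{\delta t}$, and $D_0=D(0)$. For every monatomic gas, $k_*$ is the best bound that can be drawn from the collision operator and the fluxes alone. We then prove hyperbolicity and the $H$-theorem on the entire range $k<k_c$, by a transformation that is explicit for $k<k_*$.

Two ideas are borrowed. The use of an indefinite quadratic form to separate a spectrum comes from inertia theorems \cite{OS}, from the theory of block operator matrices \cite{LT}, and from gap conditions for inertial manifolds \cite{Mi}. The choice of an entropy midway between two extreme ones, so as to respect reciprocity, comes from network theory \cite{Wi,RW}.

The paper is organized as follows. In Sec.~\ref{s2} we construct exact hydrodynamics, prove (\ref{main}) and its optimality, and show that $k_c>1/3$ for Maxwell molecules. Hyperbolicity is established in Sec.~\ref{s3} and the $H$-theorem in Sec.~\ref{s4}. Section~\ref{s5} contains conclusions.

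\section{Hydrodynamics from the linearized kinetic equation}
\label{s2}

\subsection{Linearized kinetic equation in $k$-space}

We start from
\begin{equation}
\partial_tf_{\bk}=G_{\bk}f_{\bk},\qquad G_{\bk}=L-i\bk\cdot\bV ,
\label{kin}
\end{equation}
in the complexification $\cH$ of a real Hilbert space. The scalar product is antilinear in its first argument. A bar denotes complex conjugation, a dagger the adjoint, and $A^T=\bar A^\dagger$. We write $\bk=k\be$ with $|\be|=1$, and assume the following.
\begin{itemize}
\item[(A1)] $L$ is real and self-adjoint, with a kernel of finite dimension $n$. Let $P$ be the orthogonal projector onto the kernel and $Q=1-P$. The restriction $\Lambda$ of $-L$ to $Q\cH$ satisfies $\Lambda\ge\gamma>0$.
\item[(A2)] $L$ and the real symmetric operators $V_1,V_2,V_3$ are defined on a dense subspace $\cD=\bar\cD$ containing $P\cH$. For each $\bk$, the closure $G_{\bk}$ of $L-i\bk\cdot\bV$ on $\cD$ generates a contraction semigroup.
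\item[(A3)] The group $O(3)$ acts by real orthogonal maps that preserve $\cD$ and commute with $L$, and $\bV$ transforms as a vector.
\end{itemize}

For a monatomic gas, $\cH$ is the $L^2$ space with standard Maxwellian weight, $\bV$ is multiplication by the velocity $\bv$, and $n=5$. For hard spheres and for hard potentials with angular cutoff, $L$ has a gap and differs from multiplication by $-\nu(\bv)$ by a bounded operator, with $0<\nu\le{\rm const}\,(1+|\bv|)$ \cite{Gr63}. Hence (A2) holds with $\cD$ the polynomials, as it does for the BGK model. Maxwell molecules are treated in Sec.~\ref{s2d}. The assumptions also follow from hypotheses (L1)--(L4) of \cite{GL}, which are verified there for non-cutoff Boltzmann and Landau operators with a gap.

A linearized Grad system \cite{Gr49} is the compression of (\ref{kin}) to a finite-dimensional, $O(3)$-invariant space of polynomials containing $P\cH$. It satisfies (A1)--(A3) as well.

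Since $G_{-\bk}\subset G_{\bk}^\dagger$ and both operators generate contraction semigroups, they coincide. Therefore $G_{\bk}^T=G_{\bk}$, which is Onsager's reciprocity.

We identify $P\cH$ with $\mathbb C^n$ by a real orthonormal basis. For a gas the coordinates are $x=(\rho,\boldsymbol u,\sqrt{3/2}\,T)$. With respect to $P\cH\oplus Q\cH$,
\begin{equation}
G_{\bk}=\begin{pmatrix}-ikE&-ikC^T\\-ikC&F_{\bk}\end{pmatrix},\qquad E=P(\be\cdot\bV)P,\quad C=Q(\be\cdot\bV)P .
\label{block}
\end{equation}
Here $E$ is the Euler matrix, and the columns of $C$ are the dissipative fluxes; we assume $C\ne0$. All blocks except $F_{\bk}$ are bounded and of finite rank. Thus $F_{\bk}$ is a generator with core $Q\cD$, and $\|e^{tF_{\bk}}\|\le e^{-\gamma t}$ by (A1).

For $0\le\delta<\gamma$ define
\begin{equation}
{\sf D}(\delta)=C^T(\Lambda-\delta)^{-1}C=\int_0^\infty e^{\delta t}\,C^Te^{tL}C\,dt,\qquad D(\delta)=\|{\sf D}(\delta)\| .
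\label{GK}
\end{equation}
By (A3), $D(\delta)$ does not depend on $\be$. For a gas with viscosity $\mu$ and heat conductivity $\varkappa$, one has $D_0=\max\{\frac43\mu,\frac23\varkappa\}$.

\subsection{Invariance equation}
\label{s2b}

A closure expresses the distribution through the hydrodynamic fields, $f=J_{\bk}x=x+X_{\bk}x$, with $X_{\bk}:P\cH\to Q\cH$. It is exact if $G_{\bk}J_{\bk}=J_{\bk}M_{\bk}$ for some matrix $M_{\bk}$, that is, if
\begin{equation}
F_{\bk}X_{\bk}-ikC=X_{\bk}M_{\bk},\qquad M_{\bk}=-ikE-ikC^TX_{\bk}.
\label{inv}
\end{equation}
The equations of exact hydrodynamics are then $\partial_tx=M_{\bk}x$. The formal power series solution of (\ref{inv}) is the Chapman-Enskog expansion \cite{GK}. For thirteen moments, (\ref{inv}) is the system of invariance equations of \cite{CKK3}. We drop the index $\bk$ when it is fixed.

The operator $G$ is a finite-rank perturbation of $(-\gamma)\oplus F$. By Duhamel's formula, $e^{tG}$ differs by a compact operator from an operator of norm at most $e^{-\gamma t}$. The spectral theorem for quasi-compact semigroups (Sec.~V.3 of \cite{EN}) then gives the following for each $\delta<\gamma$. The spectrum in $\re\lambda\ge-\delta$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $\Pi$ is their spectral projector, $\cS=\Pi\cH$ and $\cF=\ker\Pi$, then $e^{\delta t}e^{tG}$ decays exponentially on $\cF$.

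We call $\bk$ \emph{regular with rate} $\delta\in(0,\gamma)$ if no eigenvalue has real part $-\delta$ and $P$ maps $\cS$ one-to-one onto $P\cH$. Then $\cS$ is the graph of a solution $X$ of (\ref{inv}), and it consists of the $n$ slowest modes. This solution does not depend on $\delta$, because the spaces $\cS$ for different rates are nested. The \emph{critical wave number} $k_c$ is the radius of the largest open ball of regular wave vectors.

Reciprocity gives $\Pi^T=\Pi$, so that $\cF=\ker J^T$. Since $\cS\cap\cF=\{0\}$, the symmetric matrix
\begin{equation}
N=J^TJ=1+X^TX
\end{equation}
is invertible, and
\begin{equation}
\Pi=JN^{-1}J^T,\qquad NM=J^TGJ=(NM)^T .
\label{recip}
\end{equation}

We also need continuity in $\bk$. Eliminating the second component in (\ref{block}) shows that the eigenvalues in $\re\lambda>-\gamma$, with their multiplicities, are the zeros of $\det\Sigma(\lambda)$, where
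\begin{equation}
\Sigma(\lambda)=\lambda+ikE+k^2C^T(\lambda-F)^{-1}C,\qquad
(\lambda-G)^{-1}P=\big[1-ik(\lambda-F)^{-1}C\big]\Sigma(\lambda)^{-1}.
\label{schur}
\end{equation}
The resolvent of $F_{\bk}$ is bounded by $(\re\lambda+\gamma)^{-1}$. It is strongly continuous in $\bk$, because $F_{\bk}q$ is continuous for $q$ in the common core $Q\cD$. Hence $\Sigma$ is continuous in $(\bk,\lambda)$, and its zeros in $\re\lambda\ge-\delta$ stay bounded.

Near a regular wave vector, Rouch\'e's theorem shows that $\dim\cS=n$, and a contour integral of (\ref{schur}) shows that $\Pi P$ is continuous in norm. The matrix $P\Pi P$, which equals $N^{-1}$ at the regular point, remains invertible. So the regular set is open, and $X=Q\Pi P(P\Pi P)^{-1}$ is continuous on it. By uniqueness, $X_0=0$, $X_{-\bk}=\bar X_{\bk}$, and $X_{\bk}$ is covariant under $O(3)$.

If $\cD$ is the space of polynomials, the resolvents of the compressions of $F$ to polynomials of increasing degree converge strongly to that of $F$. The same argument then shows that the exact closures of Grad's systems converge to that of the kinetic equation at each $k<k_c$.

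\subsection{Lower bound on the critical wave number}
\label{s2c}

We use the following criterion. Let $K$ be a bounded self-adjoint operator whose quadratic form is positive definite on $P\cH$ and nonpositive on $Q\cH$. Suppose that, for some $\delta\in(0,\gamma)$ and $c_0>0$,
\begin{equation}
\Psi(f):=\re\ip{f}{K(G+\delta)f}\ge c_0\|f\|^2,\qquad f\in\cD .
\label{cone}
\end{equation}
Then $\bk$ is regular with rate $\delta$, and the form of $K$ is positive on $\cS\setminus\{0\}$ and nonpositive on $\cF$.

To see this, extend (\ref{cone}) by closure to the domain of $G$. For an eigenvector, $\Psi(f)=(\re\lambda+\delta)\ip{f}{Kf}$, so $\re\lambda\ne-\delta$. Along any nonzero solution, the quantity $e^{2\delta t}\ip{f(t)}{Kf(t)}$ increases. It tends to zero as $t\to-\infty$ on $\cS$, and as $t\to+\infty$ on $\cF$. This gives the two signs. They imply $\cS\cap Q\cH=\{0\}$ and $\cF\cap P\cH=\{0\}$. By the first relation, $P$ is injective on $\cS$. By the second, $\dim\cS={\rm codim}\,\cF\ge n$. The criterion follows.

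Now take $K=K_a=P-aQ$ with $a>0$, and write $p=Pf$, $q=Qf$. From (\ref{block}),
\begin{equation}
\Psi(f)=\delta\|p\|^2+a\ip{q}{(\Lambda-\delta)q}+(1+a)k\,\im\ip{Cp}{q}.
\label{Psi}
\end{equation}
Both the Euler term and the unbounded streaming term $Q(\bk\cdot\bV)Q$ have dropped out. This is why no bound on the speeds is needed.

Put $\alpha=\sqrt\delta\,\|p\|$, $\beta=\ip{q}{(\Lambda-\delta)q}^{1/2}$ and $\kappa=k\sqrt{D(\delta)/\delta}$. The Cauchy-Schwarz inequality gives $|\ip{Cp}{q}|\le\sqrt{D(\delta)}\,\|p\|\beta$, and so
\begin{equation}
\Psi(f)\ge\alpha^2+a\beta^2-(1+a)\kappa\,\alpha\beta .
\end{equation}
Suppose that $0<\kappa<1$, and set
\begin{equation}
r=\sqrt{1-\kappa^2},\qquad \xi^2=\frac{1-r}{1+r}.
\label{rxi}
\end{equation}
The last form is positive definite when $(1+a)^2\kappa^2<4a$, that is, when $\xi^2<a<\xi^{-2}$. Since $\alpha^2+\beta^2\ge\min\{\delta,\gamma-\delta\}\|f\|^2$, the criterion applies to all these $a$.

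Letting $a\to\xi^{-2}$ in the sign condition on $\cS$, we get $\|X\|\le\xi$. Letting $a\to\xi^2$ in the sign condition on $\cF$, we get $\|p\|\le\xi\|q\|$ there. Thus
\begin{equation}
r\|f\|^2\le-\ip{f}{K_1f}\le\|f\|^2,\qquad f\in\cF .
\end{equation}
The quantity $-e^{2\delta t}\ip{f(t)}{K_1f(t)}$ decreases, so every solution satisfies
\begin{equation}
\|(1-\Pi)f(t)\|\le r^{-1/2}e^{-\delta t}\|(1-\Pi)f(0)\| .
\label{attr}
\end{equation}

Next, $\Lambda-\delta\ge(1-\delta/\gamma)\Lambda$ implies $D(\delta)\le D_0/(1-\delta/\gamma)$. The choice $\delta=\gamma/2$ gives the second inequality in (\ref{main}). More precisely, if $4D_0k^2<\gamma$, then $\kappa<1$ for every $\delta$ strictly between
\begin{equation}
\delta_\pm=\frac\gamma2\left(1\pm\sqrt{1-4D_0k^2/\gamma}\right).
\end{equation}

Finally, the variational formula
\begin{equation}
\ip{p}{{\sf D}(\delta)p}=\sup_q\big[\,2\re\ip{Cp}{q}-\ip{q}{(\Lambda-\delta)q}\,\big]
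\end{equation}
shows that compression to a subspace cannot increase $D(\delta)$. Nor can it decrease the gap. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Under (A1)--(A3), the bound (\ref{main}) holds. Whenever $k^2D(\delta)<\delta$, the exact closure exists, satisfies $\|X_{\bk}\|\le\xi<1$, and attracts all solutions as in (\ref{attr}). If $4D_0k^2<\gamma$, the $n$ hydrodynamic eigenvalues lie in $\re\lambda\ge-\delta_-$ and the rest of the spectrum lies in $\re\lambda\le-\delta_+$. Every Grad system of the equation satisfies the same bounds, with the same constants.}
\medskip

For a monatomic gas $\|C\|^2=5/3$, so $k_*\ge\sqrt{3/20}\,\gamma$ whatever the interaction.

We now show that $k_*$ cannot be improved. Take any monatomic gas and replace $\bV$ by $P\bV Q+Q\bV P$. The new equation satisfies (A1)--(A3) with the same $L$ and the same fluxes $C$, hence with the same $k_*$. The nonzero fluxes belong to different spherical harmonics, which $L$ does not mix. Therefore each field $j$, together with the cyclic subspace of its flux under $L$, forms a closed channel. The eigenvalues of this channel in $\re\lambda>-\gamma$ are the zeros of
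\begin{equation}
\varphi_j(\lambda)=\lambda+k^2{\sf D}_{jj}(-\lambda).
\end{equation}
If $\bk$ is regular with rate $\delta$, each $\varphi_j$ has exactly one zero in $\re\lambda>-\delta$, counted with multiplicity. Nonreal zeros come in pairs, and $\varphi_j>0$ for $\lambda>0$. So $\varphi_j(-\delta)<0$ for all $j$. This says $k^2D(\delta)<\delta$, and hence $k<k_*$. Thus \emph{$k_c=k_*$ for the modified equation}. Equivalently, switching on the two deleted parts of the streaming operator can never lower the critical wave number.

Suppose, in addition, that the flux with the largest diffusivity is an eigenfunction of $\Lambda$ with eigenvalue $\gamma$, as it is for Maxwell molecules. Its channel is then the telegraph equation, $\lambda^2+\gamma\lambda+\gamma D_0k^2=0$, whose roots are $-\delta_\pm$. So both inequalities in (\ref{main}) become equalities. The proof of Theorem 1 also applies to the longitudinal and lateral blocks separately. The lateral bound is attained, without any modification, by Grad's ten-moment system.

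\subsection{Maxwell molecules}
\label{s2d}

For Maxwell molecules the Burnett functions of degree $2j+l$ and angular index $l$ diagonalize $-L$, with eigenvalues \cite{WU}
\begin{equation}
\lambda_{jl}=\int\big[1+\delta_{j0}\delta_{l0}-\cos^{2j+l}\!\vartheta\,P_l(\cos\vartheta)-\sin^{2j+l}\!\vartheta\,P_l(\sin\vartheta)\big]\,b(d\vartheta).
\end{equation}
The angular measure $b\ge0$ on $(0,\pi/2)$ is arbitrary, with or without cutoff. We put $\chi=\sin^2\!\vartheta\cos^2\!\vartheta\le\frac14$ and normalize $\int3\chi\,db=1$. These are the units of \cite{CKK3}. Direct evaluation gives
\begin{equation}
\lambda_{02}=\lambda_{21}=1,\quad\lambda_{11}=\lambda_{20}=\tfrac23,\quad\lambda_{03}=\tfrac32,\quad\lambda_{12}=\tfrac76,\quad
\lambda_{13}=\int(\tfrac{11}2\chi-5\chi^2)\,db\ge\tfrac{17}{12}.
\end{equation}
Since $|P_l|\le1$, we have $\lambda_{jl}\ge\lambda_{20}$ for $2j+l\ge4$. Hence $\gamma=2/3$.

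To check (A2), let $g$ be orthogonal to $(1-G)\cD$, with $\cD$ the polynomials. Let $g_m$ be its Hermite component of degree $m$, and $g_{\le m}=g_0+\dots+g_m$. The identity $\re\ip{g}{(1-G)g_{\le m}}=0$ gives
\begin{equation}
\|g_{\le m}\|^2\le k\sqrt{m+1}\,\|g_m\|\,\|g_{m+1}\| .
\end{equation}
As $\sum\|g_m\|\|g_{m+1}\|$ converges and $\sum(m+1)^{-1/2}$ diverges, $g=0$. The Lumer-Phillips theorem then yields (A2).

Here $D(\delta)=\frac53(\frac23-\delta)^{-1}$, so Theorem 1 gives $k_c\ge1/\sqrt{15}\approx0.258$. For thirteen moments the true value is $0.303$. With more moments, a better form $K$ takes us past that value.

Let $\psi_{jl}$ be the normalized Burnett functions that are axisymmetric about $\be$, with positive leading coefficient. The matrix of $v=\be\cdot\bv$ is symmetric, and its nonzero entries are given by
\begin{equation}
\ip{\psi_{j,l+1}}{v\psi_{jl}}=(l+1)\sqrt{\frac{2j+2l+3}{(2l+1)(2l+3)}},\qquad
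\ip{\psi_{j+1,l-1}}{v\psi_{jl}}=l\sqrt{\frac{2j+2}{(2l-1)(2l+1)}} .
\end{equation}
Write the axisymmetric part of $f$ as $\sum(-i)^{2j+l}x_{jl}\psi_{jl}$. The equations for the $x_{jl}$ have real coefficients, so it suffices to check (\ref{cone}) for real $x_{jl}$. Abbreviate
\begin{equation}
u=x_{01},\quad\theta=x_{10},\quad s=x_{02},\quad h=x_{11},\quad w_1=\sqrt{\tfrac43}\,x_{20},\quad w_2=\sqrt{\tfrac{28}{15}}\,x_{12},\quad w=w_1+w_2 .
\end{equation}
Then
\begin{align}
\partial_th&=-\tfrac23h+k\Big(\sqrt{\tfrac53}\,\theta+\sqrt{\tfrac8{15}}\,s-w\Big),\nonumber\\
\partial_tw&=-\tfrac23w_1-\tfrac76w_2+\tfrac k5\big(16h+\sqrt{24}\,x_{03}-\sqrt{252}\,x_{21}-\sqrt{108}\,x_{13}\big).
\end{align}
We choose
\begin{equation}
\ip{f}{Kf}=\|p\|^2-\|q\|^2+\tfrac12\re(\bar hw),\qquad\delta=\tfrac5{12}.
\end{equation}
This form is positive on $P\cH$. It is negative on $Q\cH$ because $|w|^2\le\frac{16}5(|x_{20}|^2+|x_{12}|^2)$.

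On the non-axisymmetric part of $f$, the form $\Psi$ is given by (\ref{Psi}) with $a=1$. Only the shear flux occurs there, and $\Psi$ is coercive for $k^2<\delta(1-\delta)=35/144$. On the axisymmetric part, each amplitude not displayed below contributes at least $\frac14x_{jl}^2$. The remaining terms are bounded below by
\begin{align}
\Psi_k={}&\tfrac5{12}(x_{00}^2+u^2+\theta^2)+\tfrac7{12}s^2+\tfrac14h^2+\tfrac3{16}w_1^2+\tfrac{45}{112}w_2^2+\tfrac{13}{12}x_{03}^2+\tfrac7{12}x_{21}^2+x_{13}^2\nonumber\\
&-\tfrac18h(w_1+2w_2)-2k\Big(\sqrt{\tfrac43}\,us+\sqrt{\tfrac53}\,\theta h\Big)+\tfrac k4\,w\Big(\sqrt{\tfrac53}\,\theta+\sqrt{\tfrac8{15}}\,s-w\Big)\nonumber\\
&+\tfrac k{20}\,h\big(16h+\sqrt{24}\,x_{03}-\sqrt{252}\,x_{21}-\sqrt{108}\,x_{13}\big).
\end{align}
This form is affine in $k$. It is therefore positive definite on $0\le k\le1/3$ if it is so at the two ends.

At $k=0$, minimizing over $w_1$ and $w_2$ leaves $h^2$ with the coefficient $\frac14-\frac1{48}-\frac7{180}>0$.

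At $k=1/3$ we complete squares in turn:
\begin{itemize}
\item Eliminating $u$ lowers the coefficient of $s^2$ to $\frac7{12}-\frac{16}{45}=\frac{41}{180}$.
\item Eliminating $s$ then contributes $-\frac1{246}w^2$.
\item Eliminating $\theta$ contributes $-\frac19(2h-\frac14w)^2$.
\item Eliminating $x_{03}$, $x_{21}$ and $x_{13}$ contributes $-\frac{203}{5200}h^2$.
\end{itemize}
Apart from $\frac5{12}x_{00}^2$, what remains is
\begin{equation}
\tfrac{1553}{46800}h^2-\tfrac1{72}h(w_1+10w_2)+\tfrac3{16}w_1^2+\tfrac{45}{112}w_2^2-\tfrac{557}{5904}(w_1+w_2)^2 .
\end{equation}
We have $\frac{1553}{46800}>0.033$, $\frac{45}{112}>0.4$ and $\frac{557}{5904}<0.095$. Eliminating $h$ thus costs at most $0.0015\,(w_1+10w_2)^2$, and leaves at least
\begin{equation}
0.091\,w_1^2-0.22\,w_1w_2+0.155\,w_2^2 .
\end{equation}
This is positive definite, since $0.091\times0.155>0.014>0.11^2$.

So (\ref{cone}) holds for $k\le1/3$. Consider a Grad system spanned by Burnett functions and containing the 26 moments with $2j+l\le3$ or $(j,l)=(2,0),(1,2)$. Its projector commutes with $K$, so its form $\Psi$ is a restriction of the one above. Since the regular set is open, we obtain the following.

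\medskip\noindent{\bf Theorem 2.} {\it For Maxwell molecules with any angular kernel, $k_c>1/3$. This holds for the linearized Boltzmann equation and for every such Grad system with 26 or more moments.}

\section{Hyperbolicity of exact hydrodynamics}
\label{s3}

As in \cite{CKK3}, we call exact hydrodynamics hyperbolic and stable if a change of fields $x'_{\bk}=T_{\bk}x_{\bk}$ brings it to the form
\begin{equation}
\partial_tx'_{\bk}=(\cR_{\bk}-i\cI_{\bk})\,x'_{\bk},
\label{hyp}
\end{equation}
where
\begin{itemize}
\item[(i)] $\cR_{\bk}$ and $\cI_{\bk}$ are real symmetric matrices, and
\item[(ii)] $\cR_{\bk}\le0$.
\end{itemize}
We require $T_{-\bk}=\bar T_{\bk}$, so that real fields go to real fields. In \cite{CKK3} the matrix $T_{\bk}$ itself is real. We show below that this cannot be demanded in general.

At a fixed $\bk$ with simple eigenvalues, (i) and (ii) can be met by passing to mode amplitudes. Those variables, however, are discontinuous at $\bk=0$ and degenerate when two modes coalesce. We construct a continuous transformation with bounds that do not depend on the model.

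There are two natural quadratic entropies on the slow subspace. One is the kinetic entropy of the lifted state $Jx$, used in \cite{Sl,GK,KK1}. The other is the least kinetic entropy among all states with the same slow part:
\begin{equation}
x^\dagger S_+x=\|Jx\|^2,\qquad x^\dagger S_-x=\min\{\|f\|^2:\ \Pi f=Jx\}.
\label{Spm}
\end{equation}
By (\ref{recip}), the constraint reads $J^Tf=Nx$. Solving this least-squares problem gives
\begin{equation}
S_+=1+X^\dagger X,\qquad S_-=\bar N\bar S_+^{-1}N,\qquad0<S_-\le S_+ .
\end{equation}
The semigroup $e^{tG}$ is contractive and commutes with $\Pi$. So (\ref{Spm}) implies
\begin{equation}
U^\dagger S_\pm U\le S_\pm,\qquad U=e^{tM},\quad t\ge0 .
\label{lyap}
\end{equation}

We take the geometric mean of the two entropies,
\begin{equation}
S=S_+\#S_-,\qquad A\#B=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^{1/2}A^{1/2}.
\end{equation}
On positive definite matrices, $\#$ is symmetric, continuous and monotone in both arguments. It commutes with inversion, with complex conjugation, and with congruence by an invertible matrix (Chap.~4 of \cite{Bh}). Hence $S_-\le S\le S_+$, and (\ref{lyap}) gives $U^\dagger SU\le S$. Differentiating at $t=0$,
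\begin{equation}
SM+M^\dagger S\le0 .
\label{diss}
\end{equation}
The map $A\mapsto\bar N\bar A^{-1}N$ commutes with $\#$, because $\bar N=N^\dagger$. It also exchanges $S_+$ and $S_-$. It therefore fixes their mean:
\begin{equation}
\bar N\bar S^{-1}N=S .
\label{dual}
\end{equation}

It is now enough to find $T$ with
\begin{equation}
T^TT=N,\qquad T^\dagger T=S .
\label{TT}
\end{equation}
Indeed, $M'=TMT^{-1}=(T^{-1})^TNMT^{-1}$ is then symmetric by (\ref{recip}), which is (i). Moreover,
\begin{equation}
2\cR=M'+M'^\dagger=(T^{-1})^\dagger(SM+M^\dagger S)T^{-1}\le0
\end{equation}
by (\ref{diss}), which is (ii).

To solve (\ref{TT}), put $Z=S+N$ and $W=Z+\bar Z$. The matrix $W$ is real and symmetric. Equation (\ref{dual}) gives $NS^{-1}\bar N=\bar S$ and $SN^{-1}\bar S=\bar N$. Multiplying out, we find
\begin{equation}
ZS^{-1}Z^\dagger=W=ZN^{-1}Z^T .
\end{equation}
Whenever $W>0$, the matrix $Z$ is therefore invertible, and (\ref{TT}) is solved by
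\begin{equation}
T=\big(S+\bar S+N+\bar N\big)^{-1/2}(S+N).
\label{T}
\end{equation}
We have $S+\bar S>0$ and $N+\bar N\ge2(1-\|X\|^2)$. Thus (\ref{T}) is valid when $\|X\|\le1$. By Theorem 1 and continuity, this covers all $k\le k_*$ with $k<k_c$. The formula respects complex conjugation and real orthogonal changes of basis. So $T_{-\bk}=\bar T_{\bk}$, and $T_{\bk}$ is covariant under $O(3)$.

To continue up to $k_c$, suppose that $T$ is known for $k\le k_0$, and fix $k_1\in(k_0,k_c)$. For $\bk=k\be$ with $k_0\le k\le k_1$, put $A=T_{k_0\be}^{-1}$. The pair $(A^\dagger S_{\bk}A,\,A^TN_{\bk}A)$ again satisfies (\ref{dual}), and it equals $(1,1)$ at $k=k_0$. Formula (\ref{T}) therefore applies to this pair for $k-k_0$ small. If it yields $\tilde T$, then $T_{\bk}=\tilde TA^{-1}$ solves (\ref{TT}) and extends $T$ continuously, with the same symmetries. The step length has a positive lower bound on $k\le k_1$, since $S$ and $N$ are uniformly continuous there and $\|A\|^2=\|S_{k_0\be}^{-1}\|$ is bounded. Finitely many steps thus reach any $k_1<k_c$.

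For $k<k_*$, optimizing $\delta$ in Theorem 1 gives $\|X\|\le\xi$, with $r=\sqrt{1-k^2/k_*^2}$ in (\ref{rxi}). Then $1\le S_+\le1+\xi^2$ and $S_-\ge(1-\xi^2)^2/(1+\xi^2)$. By monotonicity of the mean,
\begin{equation}
r\le\frac{1-\xi^2}{\sqrt{1+\xi^2}}\le S\le1+\xi^2\le2 .
\end{equation}
Also, $X=O(k)$ implies $T=1+O(k^2)$. Since $M=O(k)$, it follows that $M'-M=O(k^3)$. We summarize.

\medskip\noindent{\bf Theorem 3.} {\it Under (A1)--(A3), exact hydrodynamics is hyperbolic and stable for all $k<k_c$. The transformation $T_{\bk}$ is continuous and isotropic, and it leaves the Euler and Navier-Stokes terms unchanged. For $k<k_*$ it is given by (\ref{T}) and satisfies}
\begin{equation}
\sqrt{1-k^2/k_*^2}\;|x|^2\le|T_{\bk}x|^2\le2|x|^2 .
\label{equiv}
\end{equation}

No information on the signs of individual transport coefficients was used. Such signs can in fact fail, and this is what excludes a real $T_{\bk}$. Consider the longitudinal thirteen-moment system with the coupling of temperature and heat flux scaled by $\eta$:
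\begin{align}
&\partial_t\rho=-iku,\qquad\partial_tu=-ik(\rho+T+\sigma),\qquad\partial_tT=-\tfrac23ik(u+\eta q),\nonumber\\
&\partial_t\sigma=-\tfrac43iku-\tfrac8{15}ikq-\sigma,\qquad\partial_tq=-\tfrac52ik\eta T-ik\sigma-\tfrac23q .
\end{align}
Here $T$ is the temperature, $\sigma$ the stress and $q$ the heat flux. The corresponding three-dimensional system satisfies (A1)--(A3), with $k_*\ge1/\sqrt{15}$ for $|\eta|\le1$. Its closure is analytic near $\eta=k=0$. At $\eta=0$, iteration gives
\begin{equation}
\sigma=-\tfrac43iku+\tfrac43k^2(\rho+T)+O(k^3),\qquad q=-2k^2u-5ik^3(\rho+T)+O(k^4).
\end{equation}
Adding the Fourier term $-\frac{15}4ik\eta T$ to $q$, and using that $M_{TT}$ is even in $k$, we get
\begin{equation}
M_{TT}=-\tfrac52\eta^2k^2-\tfrac{10}3\eta k^4+O(\eta^2k^4+|\eta|k^6).
\end{equation}
For a small $k$ and the system with $\eta=-k^2$, this equals $\frac56k^6+O(k^8)>0$. By parity, the entrywise real part of $M$ is triangular, so it has the positive eigenvalue $M_{TT}$. A real transformation preserves that eigenvalue and thus violates (ii). The transformation (\ref{T}) still works.

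\section{H-theorem for exact hydrodynamics}
\label{s4}

Let $f(\br,t)$ be any real, square-integrable solution of the kinetic equation. It need not start on the hydrodynamic subspace. Fix $k_1<k_c$ and define
\begin{equation}
x_{\bk}=N_{\bk}^{-1}J_{\bk}^Tf_{\bk},\qquad x'_{\bk}=T_{\bk}x_{\bk},\qquad k\le k_1 .
\end{equation}
By (\ref{recip}), $\Pi f_{\bk}=Jx_{\bk}$. Hence $x'_{\bk}$ satisfies (\ref{hyp}) exactly, for all $t\ge0$. The actual hydrodynamic moments $Pf_{\bk}$ differ from $x_{\bk}$ by $P(1-\Pi)f_{\bk}$, which decays exponentially. For $k<k_*$ the decay is given by (\ref{attr}).

Set $x'_{\bk}=0$ for $k>k_1$, and let $x'(\br,t)$ be the unitary inverse Fourier transform. These fields are real because $x'_{-\bk}=\bar x'_{\bk}$. Following \cite{Bo06,CKK3}, we put
\begin{equation}
H=\frac12\int|x'(\br,t)|^2\,d^3r=\frac12\int_{k\le k_1}x_{\bk}^\dagger S_{\bk}x_{\bk}\,d^3k .
\end{equation}
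For a gas, the first integrand is the sum of the squares of the five transformed fields. The term $-i\cI_{\bk}$ in (\ref{hyp}) is anti-Hermitian and does not contribute to the rate of change. Therefore
\begin{equation}
\partial_tH=\int_{k\le k_1}x_{\bk}'^{\,\dagger}\,\cR_{\bk}\,x'_{\bk}\,d^3k\le0 .
\end{equation}
This proves the $H$-theorem on the whole range $k<k_c$.

Since $S_-\le S\le S_+$, the function $H$ lies between the two kinetic entropies built from (\ref{Spm}). For $k_1<k_*$, (\ref{equiv}) shows that it is equivalent to the thermodynamic expression $\frac12\int|x|^2d^3r$, with constants that depend only on $k_1/k_*$.

\section{Conclusions}
\label{s5}

Hyperbolicity and the $H$-theorem of exact hydrodynamics, found in \cite{CKK3} for thirteen moments, hold up to the critical wave number for every kinetic equation satisfying (A1)--(A3). These include the hard-sphere Boltzmann equation and all of Grad's systems. The critical wave number is at least $\frac12\sqrt{\gamma/D_0}$, and the Green-Kubo refinement $k_*$ is the best bound in terms of the collision operator and the fluxes. For Maxwell molecules, the breakdown at $k\approx0.303$ is a feature of the thirteen-moment truncation: it occurs neither with 26 or more moments nor in the Boltzmann equation.

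The results are linear and require a spectral gap. For a particular gas they bound $k_c$ from below and do not determine it. The value $1/3$ in Theorem 2 is not claimed to be optimal.

\end{document}
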